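# PURELY UNRECTIFIABLE STRAINS AND THE FAILURE OF THE COAREA PROPERTY FOR FIRST ORDER ELLIPTIC OPERATORS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. By the coarea formula, the variation of a $BV$ function is an integral of measures carried by rectifiable hypersurfaces. We show that the corresponding statement for functions of bounded deformation is false. In every dimension $n\ge2$ there are non-zero Hölder continuous fields whose whole strain is carried by a set that meets every $C^1$ curve in zero length. We also settle the question for all homogeneous first order elliptic operators $A$ with constant coefficients: $|Au|$ is always a superposition of hypersurfaces if and only if $A$ is equivalent to the full gradient. The measures in our examples satisfy a growth condition as close as we wish to that of Lebesgue measure. The fields are controlled through this condition alone, by means of fractional integrals associated to non-doubling measures.

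2020 *Mathematics Subject Classification.* 26B30, 28A75, 42B20, 49Q15.

## 1. INTRODUCTION

Much of the theory of functions of bounded variation rests on the coarea formula of Fleming and Rishel [FR]. For a real function $u\in BV(\mathbb R^n)$ and a Borel set $S$,

$$|Du|(S)=\int_{-\infty}^{\infty}\mathcal H^{n-1}\big(S\cap\partial^*\{u>t\}\big)\,dt. \tag{1.1}$$

Thus all of $Du$, including its Cantor part, is built from rectifiable hypersurfaces. In particular, $|Du|$ vanishes on every purely $(n-1)$-unrectifiable set.

In plasticity and fracture the gradient is replaced by the strain $Eu=\frac12(Du+Du^T)$, and $BV$ by the space $BD$ of fields for which $Eu$ is a finite measure. By Ornstein's theorem [O] this is a larger space, and (1.1) is not available. Nevertheless, strains resemble gradients in many respects. The restriction of $Eu$ to a set of $\sigma$-finite $\mathcal H^{n-1}$ measure is rectifiable [Ko, ACD]. The singular part of $Eu$ has, almost everywhere, the same algebraic form as a jump [DR1]. See [DR2] for a survey and [ADHR, Ar] for more general operators.

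Is the Cantor part of $Eu$ a superposition of hypersurfaces, as that of $Du$ is? Arroyo-Rabasa and Skorobogatova [AS, Section 2] single out this property as one that is known in $BV$, but not in $BD$ or for other operators, and to our knowledge the question has remained open. The closest earlier result is due to Conti, Focardi and Iurlano [CFI], who constructed a field in $BD\setminus BV$ whose strain has only a Cantor part. Failure to belong to $BV$, however, does not by itself say which sets carry the strain.

We answer the question in the negative, for the strain and for every first order elliptic operator that is not equivalent to the gradient.

Section 2 fixes the notation. In section 3 we bring in the idea of García-Cuerva and Gatto [GG] that an upper bound for the measure of balls, without doubling, is enough to estimate fractional integrals in Lipschitz spaces. It allows us to construct only the measures $Au$, in a norm that records their growth. Compactness, Hölder continuity and uniform smallness of the fields then follow from that norm.

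In section 4 we reduce the construction to a property of a single vector, which we call flexibility.

In section 5 we prove the characterization of the gradient, Theorem 5.3. When one vector is compatible with layers in two different directions, as happens for the strain, the argument is short. In general there is no such vector, and we tilt the layers along a non-integrable field of hyperplanes. A tilt of size $\gamma$ removes a fraction $c\gamma$ of every hypersurface, while Ornstein's theorem makes its cost an arbitrarily small multiple of $\gamma$.

In section 6 we return to $BD$ and prove a stronger result, Theorem 6.2: the whole strain can be carried by a purely $1$-unrectifiable set. We deduce, among other things, that such a strain is not an integral of strains without Cantor part.

Successive lamination is a standard device, used in this context in [CFM, CFI]. Non-integrable plane fields were used by Zworski [Z] to obstruct decompositions of normal currents, and Schioppa [Sc] constructed normal currents of codimension two with purely $2$-unrectifiable support. Those examples are the precedents for the obstruction in section 5.

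## 2. THE GENERAL SETTING. BASIC FACTS

Throughout, $n\ge2$, $V$ and $W$ are finite dimensional euclidean spaces, $\mathcal A:V\otimes\mathbb R^n\to W$ is linear, and

$$Au=\mathcal A(Du).$$

We always assume that $A$ is *elliptic*, that is, $\mathcal A(a\otimes\xi)\ne0$ whenever $a\neq0$ and $\xi\neq0$. The space $BV^A$ consists of those $u\in L^1(\mathbb R^n;V)$ for which $Au$ is a finite measure. For $A=E$ we have $\mathcal A(a\otimes\xi)=a\odot\xi=\frac12(a\otimes\xi+\xi\otimes a)$ and $BV^A=BD$. The canonical basis of $\mathbb R^n$ is $\mathbf e_1,\dots,\mathbf e_n$.

A Borel set $S$ is *purely $d$-unrectifiable* if $\mathcal H^d(S\cap\Gamma)=0$ for every $C^1$ submanifold $\Gamma$ of dimension $d$. By Fubini's theorem, such a set is purely $d'$-unrectifiable for $d\le d'\le n$, and in particular Lebesgue null.

A measure $\sigma$ is a *superposition of hypersurfaces* if $\sigma(S)=\int\sigma_t(S)\,d\pi(t)$ for all Borel sets $S$, where each $\sigma_t$ is absolutely continuous with respect to $\mathcal H^{n-1}$ on a countably $(n-1)$-rectifiable set. Such a measure vanishes on purely $(n-1)$-unrectifiable sets.

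Let $Q_0=[0,1)^n$, and let $\mathcal D_k$ be the family of dyadic cubes of side $2^{-k}$. A *step function* is a finite linear combination of characteristic functions of dyadic subcubes of $Q_0$.

For $d=1$ or $d=n-1$, a *$d$-graph* is the graph of an $n$-Lipschitz map from a coordinate $d$-plane, its *base*, to the orthogonal complement. Each tangent space of a $C^1$ curve or hypersurface has slope at most $\sqrt{n-1}$ over some coordinate $d$-plane. Hence every $C^1$ submanifold of dimension $d$ is covered by countably many $d$-graphs. We call $S\subset\overline{Q_0}$ *$(d,\eta)$-thin* if, for every $d$-graph $\Gamma$, the projection of $S\cap\Gamma$ onto the base has measure at most $\eta$.

For $F\in L^1(Q_0;W)$ we use the seminorm

$$[F]=\inf\big\{\|F-Av\|_1:\ v\in C_c^\infty(\operatorname{int}Q_0;V)\big\}\le\|F\|_1 .$$

We shall often use the standard fact that

$$\int g(x)f(\lambda x)\,dx\longrightarrow \bar f\int g\qquad(\lambda\to\infty). \tag{2.1}$$

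Here $g\in L^1$, and $f$ is a bounded function with mean $\bar f$ that is either $\mathbb Z^n$-periodic or a periodic function of $\nu\cdot x$ for some $\nu\neq0$.

Two elementary lemmas will be needed. The first one produces layers, and the second one measures the cost of crossing them.

**Lemma 2.1.** *Let $g\in L^1(Q_0)$ and let $w:\mathbb R^n\to V$ be bounded and Lipschitz. Then $[g\,(Aw)(\lambda\,\cdot)]\to0$ as $\lambda\to\infty$. In particular, if $\chi$ is a bounded $1$-periodic function with mean $1$, $a\in V$ and $\nu\in\mathbb R^n$, then*

$$\big[g\,(\chi(\lambda\,\nu\cdot x)-1)\,\mathcal A(a\otimes\nu)\big]\longrightarrow0. \tag{2.2}$$

**Proof.** Since $Aw$ is bounded, we may assume that $g\in C_c^\infty(\operatorname{int}Q_0)$. The Lipschitz field $v=\lambda^{-1}g\,w(\lambda\,\cdot)$ satisfies $Av=g\,(Aw)(\lambda\,\cdot)+O(\lambda^{-1})$, and it suffices to mollify it. For (2.2) take $w(x)=aX(\nu\cdot x)$, where $X'=\chi-1$. □

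**Lemma 2.2.** *Let $f$ be $L$-Lipschitz on $I=[t_0,t_1]$ and let $\mu>0$. Then*

$$\big|\{t\in I:\operatorname{dist}(\mu f(t),\mathbb Z)>\tfrac14\}\big|\ \ge\ \frac1L\Big(\frac{|f(t_1)-f(t_0)|}2-\frac1\mu\Big).$$

**Proof.** The points between $\mu f(t_0)$ and $\mu f(t_1)$ at distance greater than $1/4$ from $\mathbb Z$ form a set of measure at least $\frac\mu2|f(t_1)-f(t_0)|-1$. This set is contained in the image, under the $\mu L$-Lipschitz map $\mu f$, of the set in the statement. □

From now on $\chi$ denotes $4$ times the characteristic function of $\{t:\operatorname{dist}(t,\mathbb Z)<1/8\}$. For $0<\eta<1$, $\chi_\eta$ denotes $\eta^{-1}$ times the characteristic function of $(0,\eta)+\mathbb Z$. Both have mean $1$.

## 3. FRACTIONAL INTEGRALS AND THE GROWTH NORM

Fix a function $\omega:(0,1]\to[1,\infty)$ with $\omega(r)\to\infty$ as $r\to0$, and put

$$\omega_k=\min\Big(1+k,\ \inf_{r\le2^{-k}}\omega(r)\Big).$$

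This sequence is non-decreasing and tends to infinity.

**Definition 3.1.** For a measure $F$ supported in $\overline{Q_0}$, let

$$\|F\|_*=\sup_{k\ge0}\ \sup_{Q\in\mathcal D_k}\frac{|F|(Q)}{\omega_k|Q|}.$$

We denote by $Y$ the closure of the $W$-valued step functions in this norm.

The space $Y$ is contained in $L^1$. It contains every bounded function $f$ on $Q_0$, because $\|f\|_*\le\max(2^{kn}\|f\|_1,\|f\|_\infty/\omega_k)$ for every $k$. We also have

$$|F|(B(x,r))\le C\|F\|_*\,r^n\omega(r)\qquad(0<r\le1) \tag{3.1}$$

and, for every $0<s<n$,

$$|F|(B(x,r))\le C_s\|F\|_*\,r^s\qquad(r>0). \tag{3.2}$$

In the language of [GG], the measure $|F|$ is $s$-dimensional. It need not be doubling. The next result is the case $p=\infty$ of [GG, Theorem 5.2], applied to this measure, and we include the proof.

**Proposition 3.2.** *Let $u$ be continuous and supported in $\overline{Q_0}$, and suppose that $Au$ is a measure with $\|Au\|_*<\infty$. Then, for every $0<\alpha<1$,*

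$$|u(x)-u(y)|\le C_\alpha\|Au\|_*\,|x-y|^\alpha .$$

**Proof.** Let $F=Au$, with $\|F\|_*=1$, and let $s=n-1+\alpha$. We shall only use (3.2), which is preserved by mollification, so we may assume that $u\in C_c^\infty$.

By ellipticity, the symbol of $A$ has a left inverse that is smooth away from the origin and homogeneous of degree $-1$. Hence $u=K*F$, where $|K(z)|\le C|z|^{1-n}$ and $|\nabla K(z)|\le C|z|^{-n}$. Since $n-1=s-\alpha$, this is a fractional kernel of order $\alpha$ for the $s$-dimensional measure $|F|$.

Summing (3.2) over dyadic annuli gives

$$\int_{B(x,r)}\frac{d|F|(z)}{|x-z|^{n-1}}\le Cr^\alpha,\qquad\int_{\mathbb R^n\setminus B(x,r)}\frac{d|F|(z)}{|x-z|^{n}}\le Cr^{\alpha-1}.$$

With $r=|x-y|$, we conclude that $|u(x)-u(y)|$ is at most

$$C\int_{B(x,2r)}\frac{d|F|(z)}{|x-z|^{n-1}}+C\int_{B(y,3r)}\frac{d|F|(z)}{|y-z|^{n-1}}+Cr\int_{\mathbb R^n\setminus B(x,2r)}\frac{d|F|(z)}{|x-z|^{n}}\le Cr^\alpha .$$

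□

## 4. FLEXIBLE VECTORS

**Definition 4.1.** Let $d=1$ or $d=n-1$. A vector $e\in W\setminus\{0\}$ is *$d$-flexible* if, for every $\eta>0$, there is a step function $\rho\ge0$ with $\int\rho=1$ and $[(\rho-1)e]<\eta$ whose closed support is $(d,\eta)$-thin.

To prove flexibility, it is enough to find, for every $\eta$, a bounded function $\rho\ge0$ on $Q_0$ that is locally constant off finitely many hyperplanes and satisfies

$$[(\rho-1)e]<C\eta,\qquad \{\rho>0\}\ \text{is }(d,\eta)\text{-thin}, \tag{4.1}$$

with $C$ independent of $\eta$. Indeed, $\int Av=0$ for compactly supported $v$, so (4.1) forces $|\int\rho-1|\,|e|<C\eta$. We keep $\rho$ only on those cubes of a fine dyadic generation on whose closure it is constant, and then normalize it. Both changes are small in $L^1$.

**Theorem 4.2.** *Let $e$ be $d$-flexible, let $g\ge0$ be a step function and let $\varepsilon>0$. There are a continuous field $u$ supported in $\overline{Q_0}$, a positive measure $\sigma$ supported on a compact purely $d$-unrectifiable set, and a function $R\in Y$, such that*

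$$Au=(\sigma-g)e+R$$

*and*

$$\sigma(\mathbb R^n)=\int g,\qquad\|\sigma\|_*\le3^n\|g\|_*,\qquad\|R\|_*\le\varepsilon,\qquad\|u\|_\infty\le\varepsilon .$$

**Proof.** We may assume that $\|g\|_*=1$ and $\varepsilon\le1$. Let $\eta_j=2^{-j}\varepsilon$, and let $\rho_j$ be given by Definition 4.1 for $\eta=\eta_j$. There are $v_j\in C_c^\infty(\operatorname{int}Q_0;V)$ and bounded functions $R_j$ such that, on $Q_0$,

$$Av_j=(\rho_j-1)e+R_j,\qquad\|R_j\|_1\le\eta_j .$$

Extend $\rho_j$, $v_j$ and $R_j$ periodically.

Put $\sigma_0=g$. Given the step function $\sigma_{j-1}$, choose $k_j>k_{j-1}$ so large that $\sigma_{j-1}$ is constant on the cubes of $\mathcal D_{k_j}$ and

$$\|\sigma_{j-1}\|_\infty\big(\|\rho_j\|_\infty+\eta_j^{-1}\|R_j\|_\infty\big)\le\omega_{k_j}. \tag{4.2}$$

Define

$$\sigma_j=\sigma_{j-1}\,\rho_j(2^{k_j}\cdot),\qquad r_j=\sigma_{j-1}\,R_j(2^{k_j}\cdot),\qquad w_j=2^{-k_j}\sigma_{j-1}\,v_j(2^{k_j}\cdot).$$

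The field $w_j$ is smooth, it vanishes near the boundaries of the cubes of $\mathcal D_{k_j}$, and $Aw_j=(\sigma_j-\sigma_{j-1})e+r_j$.

If $Q\in\mathcal D_k$ with $k\le k_j$, then

$$\int_Q\sigma_j=\int_Q\sigma_{j-1},\qquad\int_Q|r_j|\le\eta_j\int_Q\sigma_{j-1}.$$

For smaller cubes we use (4.2). By induction, $\|\sigma_j\|_*\le1$ and $\|r_j\|_*\le\eta_j$.

Therefore $R=\sum r_j$ belongs to $Y$ and $\|R\|_*\le\varepsilon$. The masses of the $\sigma_j$ on each dyadic cube are eventually constant, so $\sigma_j$ converges weakly to a measure $\sigma$ of mass $\int g$. Since each cube $Q$ lies in the interior of $3Q$, we have $\|\sigma\|_*\le3^n$.

The fields $u_j=w_1+\dots+w_j$ satisfy

$$Au_j=(\sigma_j-g)e+r_1+\dots+r_j,\qquad\|Au_j\|_*\le2|e|+1 .$$

By Proposition 3.2 they are uniformly Hölder continuous of exponent $1/2$. They vanish on the boundaries of the cubes of $\mathcal D_{k_1}$, so $\|u_j\|_\infty\le C2^{-k_1/2}\le\varepsilon$ if $k_1$ was chosen large. A subsequence converges uniformly to a field $u$, and $Au=(\sigma-g)e+R$.

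It remains to examine the support of $\sigma$. It is contained in $\operatorname{supp}\sigma_j$ for every $j$, and therefore in a union of rescaled copies of $\operatorname{supp}\rho_j$, one in each cube of $\mathcal D_{k_j}$ inside $Q_0$. A $d$-graph $\Gamma$ meets the closures of at most $C2^{k_jd}$ of these cubes. Translations and dilations preserve $d$-graphs, so each cube contributes at most $\eta_j2^{-k_jd}$ to the projection of $\Gamma\cap\operatorname{supp}\sigma$. Hence $\mathcal H^d(\Gamma\cap\operatorname{supp}\sigma)\le C\eta_j$ for every $j$, and this measure is zero. □

## 5. OPERATORS OTHER THAN THE GRADIENT

We use Ornstein's theorem in the form given by Kirchheim and Kristensen [KK, Theorem 1.3]. Let $P_1$ and $P_2$ be linear maps on $V\otimes\mathbb R^d$. If $\|P_2Dv\|_1\le C\|P_1Dv\|_1$ for all $v\in C_c^\infty(\mathbb R^d;V)$, then $P_2=LP_1$ for some linear map $L$.

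**Lemma 5.1.** *Let $d\ge1$, let $N\in V\otimes\mathbb R^d$ be non-zero and let $\theta>0$. There are $v\in C_c^\infty((0,1)^d;V)$ and a real dyadic step function $m$ on $[0,1)^d$ such that*

$$\|Dv+mN\|_1\le\theta,\qquad\int m=0,\qquad\int|m-t|\ge\tfrac14\quad\text{for all }t\in\mathbb R .$$

**Proof.** Let $P$ be the orthogonal projection onto $N^\perp$, and write $Dv=-m_0N+PDv$. The coefficient of $N$ does not factor through $P$. By the theorem just quoted, there is $v$ with $\|m_0\|_1=1$ and $\|PDv\|_1<\theta/2$. After a change of scale and a renormalization, $v$ is supported in $(0,1)^d$. Clearly $\int m_0=0$.

Let $m$ be the function obtained by averaging $m_0$ over the cubes of a fine dyadic generation. Then the first two conditions hold and $\|m\|_1\ge1/2$. Since $|t|=|\int(m-t)|\le\int|m-t|$, we get $\|m\|_1\le2\int|m-t|$. □

**Proposition 5.2.** *If $\mathcal A$ is not injective, there is an $(n-1)$-flexible vector.*

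**Proof.** Let $M\ne0$ satisfy $\mathcal A(M)=0$. By ellipticity $M$ has at least two non-zero columns. After permuting the coordinates,

$$M=a\otimes\mathbf e_1+N+c\otimes\mathbf e_n,\qquad a\ne0,\quad c\ne0,$$

where $N$ involves only $\mathbf e_2,\dots,\mathbf e_{n-1}$. Fix $0<\eta<1$.

Suppose first that $N=0$, which is always the case when $n=2$. Then

$$e=\mathcal A(a\otimes\mathbf e_1)=\mathcal A(-c\otimes\mathbf e_n)\neq0.$$

Take $\rho=\chi_\eta(\lambda x_1)\chi_\eta(\mu x_n)$, where $\lambda$ is a large integer and $\mu$ is a much larger one. Two applications of (2.2) give $[(\rho-1)e]<\eta$. The base of an $(n-1)$-graph contains $\mathbf e_1$ or $\mathbf e_n$, and on $\{\rho>0\}$ each of the coordinates $x_1,x_n$ ranges over a set of measure $\eta$. Thus (4.1) holds.

From now on $N\ne0$. Write $x=(x_1,x'',x_n)$ and put

$$e(s)=\mathcal A\big((a+sc)\otimes(\mathbf e_n+s\mathbf e_1)\big)=e+sT+s^2U,$$

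where

$$e=\mathcal A(a\otimes\mathbf e_n)\ne0,\qquad T=\mathcal A(a\otimes\mathbf e_1+c\otimes\mathbf e_n)=-\mathcal A(N),\qquad U=\mathcal A(c\otimes\mathbf e_1).$$

We shall prove that $e$ is flexible. Below, $C$ depends only on $\mathcal A$ and $M$.

*Step 1. The construction.* Let $c_0=1/(16(n+2))$ and choose $\Lambda$ with $\exp(-c_0\Lambda)<\eta$. Apply Lemma 5.1 in the variables $x''$, with $\theta=\eta/\Lambda$. Extend $v$ and $m$ periodically, and regard them as functions on $\mathbb R^n$ that do not depend on $x_1$ or $x_n$. Since $Av-mT=\mathcal A(Dv+mN)$,

$$\|Av-mT\|_{L^1(Q_0)}\le C\theta. \tag{5.1}$$

Let $B=\|m\|_\infty$. Let $J$ be a large integer and $\gamma=\Lambda/J$, with $\gamma B\le1$ and $\gamma\Lambda\le1$. Start from $s_0=0$ and $\rho_0=1$ on $Q_0$, and define, for $1\le j\le J$,

$$s_j=s_{j-1}+\gamma\,m(\lambda_jx''),\qquad\rho_j'=\rho_{j-1}\mathbf 1_{\{|s_j|\le1\}},\qquad\rho_j=\rho_j'\,\chi\big(\mu_j(x_n+s_jx_1)\big).$$

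Each $s_j$ depends only on $x''$ and takes finitely many values.

We also use lengths $\ell_j\le1$. All parameters are powers of $2$, and they are chosen in the order $\ell_1,\lambda_1,\mu_1,\ell_2,\dots$. We require that $\ell_j$ decrease, that $\lambda_j$ increase, that $s_{j-1}$ be constant on dyadic cubes of side $1/\lambda_j$, and that

$$\frac1{\lambda_j}\le\ell_j,\qquad\frac{n^2}{\lambda_j}+\frac1{\mu_j}\le\frac{\gamma\ell_j}{16},\qquad n(n+2)\,\mu_j\,\ell_{j+1}\le\frac18. \tag{5.2}$$

In addition, $\lambda_j$ and then $\mu_j$ are taken so large that the errors coming from (2.1) and Lemma 2.1 add up to at most $\gamma^2$ in each estimate of Step 2.

*Step 2. The cost.* By (2.1), applied on each level set of $s_j$, we have $\int\rho_j\le\int\rho_{j-1}+\gamma^2$. Hence $\int\rho_j\le2$ for all $j$.

Let $d_j=\int(\rho_{j-1}-\rho_j')$. We have $s_j^2>1$ wherever $\rho_j'\ne\rho_{j-1}$, and $m$ has mean zero. So (2.1) also gives

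$$\int\rho_js_j^2+d_j\le\int\rho_{j-1}s_{j-1}^2+2\gamma^2B^2+\gamma^2 .$$

Adding these inequalities,

$$\int\rho_js_j^2+\sum_{i\le j}d_i\le\kappa:=\Lambda\gamma(2B^2+1). \tag{5.3}$$

In particular $\int\rho_j|s_j|\le\sqrt{2\kappa}$.

Writing $m_j=m(\lambda_jx'')$, we split

$$\rho_je(s_j)-\rho_{j-1}e(s_{j-1})=I+II+III+IV,$$

where

$$I=\gamma\rho_{j-1}m_jT,\qquad II=\rho_{j-1}\big(2\gamma s_{j-1}m_j+\gamma^2m_j^2\big)U,$$

$$III=(\rho_j'-\rho_{j-1})\,e(s_j),\qquad IV=(\rho_j-\rho_j')\,e(s_j).$$

Lemma 2.1 with $w=v$, together with (5.1) and (2.1), gives $[I]\le C\gamma\theta+\gamma^2$. By (5.3),

$$\|II\|_1\le C(\gamma B\sqrt\kappa+\gamma^2B^2).$$

Since $|s_j|\le2$ where $\rho_{j-1}>0$, we have $\|III\|_1\le Cd_j$.

For $IV$ we apply (2.2) on each level set $\{s_j=s\}$, with the vector $a+sc$ and the normal $\mathbf e_n+s\mathbf e_1$. This gives $[IV]\le\gamma^2$.

Finally, $\|\rho_J(e(s_J)-e)\|_1\le C\sqrt\kappa$, because $|s_J|\le1$ where $\rho_J>0$. Summing over $j$ and recalling that $J\gamma=\Lambda$, we obtain

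$$[(\rho_J-1)e]\le C\Lambda\theta+C\big(\Lambda B\sqrt\kappa+\sqrt\kappa+\kappa\big).$$

Here $\Lambda\theta=\eta$, while $\Lambda$ and $B$ do not depend on $J$, and $\kappa\to0$ as $J\to\infty$. We fix $J$ so large that

$$[(\rho_J-1)e]\le C\eta. \tag{5.4}$$

*Step 3. Graphs over $\{x_n=0\}$.* Let $\varphi:\mathbb R^{n-1}\to\mathbb R$ be $n$-Lipschitz. Let $Z$ be the set of points $(t,x'')\in[0,1)^{n-1}$ at which $\rho_J(t,x'',\varphi(t,x''))>0$, and put

$$f_j(t,x'')=\varphi(t,x'')+s_j(x'')\,t .$$

On $Z$ we have $|s_j|\le1$ and $\operatorname{dist}(\mu_jf_j,\mathbb Z)<1/8$ for every $j$.

A *window of order $j$* is a set $H\times P\subset[0,1)^{n-1}$, where $H$ is a dyadic interval of length $\ell_j$ and $P$ is a dyadic cube of side $1/\lambda_j$. Let $Z_j$ be the union of the windows of order $j$ that meet $Z$, and let $Z_{J+1}=Z$. These sets decrease with $j$.

On a window of order $j+1$ that meets $Z$, the function $s_j$ is a constant of modulus at most $1$. The diameter of the window is at most $n\ell_{j+1}$, so the last condition in (5.2) gives

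$$\operatorname{dist}(\mu_jf_j,\mathbb Z)\le\tfrac14\quad\text{on }Z_{j+1}. \tag{5.5}$$

This also holds for $j=J$.

Now let $H\times P$ be a window of order $j$ that meets $Z$, and let $t_0<t_1$ be the endpoints of $H$. On $P$ the function $s_{j-1}$ is constant and $|s_j|\le2$. Thus $f_j(\cdot,x'')$ is $(n+2)$-Lipschitz for each $x''\in P$. The difference $\varphi(t_1,x'')-\varphi(t_0,x'')$ varies by at most $2n^2/\lambda_j$ as $x''$ ranges over $P$. Hence there is a number $\tau$, independent of $x''\in P$, such that

$$|f_j(t_1,x'')-f_j(t_0,x'')|\ge\ell_j\,|\gamma\,m(\lambda_jx'')-\tau|-\frac{2n^2}{\lambda_j}.$$

The cube $P$ is a full period of $m(\lambda_j\,\cdot)$. By Lemma 5.1, the average over $P$ of $|\gamma m(\lambda_j\,\cdot)-\tau|$ is at least $\gamma/4$.

Apply Lemma 2.2 for each $x''$ and average over $P$. By (5.2), the part of $H\times P$ where $\operatorname{dist}(\mu_jf_j,\mathbb Z)>1/4$ has measure at least

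$$\frac{|P|}{n+2}\Big(\frac{\gamma\ell_j}8-\frac{n^2}{\lambda_j}-\frac1{\mu_j}\Big)\ge c_0\gamma\,|H\times P| .$$

By (5.5), this part does not meet $Z_{j+1}$. Consequently $|Z_{j+1}|\le(1-c_0\gamma)|Z_j|$, and

$$|Z|\le(1-c_0\gamma)^J\le\exp(-c_0\Lambda)<\eta .$$

*Step 4. The other graphs.* Put $\rho=\rho_J\,\chi_\eta(\mu x_n)$, with $\mu$ a large integer. Since $e=\mathcal A(a\otimes\mathbf e_n)$, (2.2) and (5.4) give $[(\rho-1)e]\le C\eta$.

Graphs over $\{x_n=0\}$ are handled by Step 3. The base of any other $(n-1)$-graph contains $\mathbf e_n$, and on $\{\rho>0\}$ the coordinate $x_n$ ranges over a set of measure $\eta$. Thus (4.1) holds. □

We can now characterize the operators that have the coarea property.

**Theorem 5.3.** *Let $A$ be a homogeneous first order elliptic operator with constant coefficients on $\mathbb R^n$, $n\ge2$. The following conditions are equivalent.*

a) *$\mathcal A$ is injective, that is, $Du$ is a linear function of $Au$.*

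b) *For every $u\in BV^A$, the measure $|Au|$ is a superposition of hypersurfaces.*

c) *For every $u\in BV^A$, the measure $|Au|$ vanishes on all purely $(n-1)$-unrectifiable Borel sets.*

*If they fail, then for every $\omega:(0,1]\to[1,\infty)$ with $\omega(r)\to\infty$ as $r\to0$ there is a compactly supported $u\in BV^A$ with the following properties. It is Hölder continuous of every exponent less than $1$. The singular part of $Au$ is non-zero and is supported on a compact purely $(n-1)$-unrectifiable set. Moreover,*

$$|Au|(B(x,r))\le r^n\omega(r)\qquad(x\in\mathbb R^n,\ 0<r\le1).$$

**Proof.** If a) holds, then $u\in BV$ and $|Au|$ has a density with respect to $\sum_i|Du_i|$. So b) follows from (1.1). We have already observed that b) implies c).

Suppose that a) fails. Apply Theorem 4.2 to the vector $e$ of Proposition 5.2 and to the characteristic function $g$ of $Q_0$. The singular part of $Au$ is $\sigma e$, where $\sigma$ is a probability measure supported on a compact purely $(n-1)$-unrectifiable set. Thus c) fails. Since $\|Au\|_*<\infty$, the Hölder continuity follows from Proposition 3.2. The growth bound follows from (3.1), after multiplying $u$ by a small constant. □

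The theorem applies, for example, to the strain and to the trace-free gradient in all dimensions. The growth bound is optimal, since a bounded $\omega$ would force $Au$ to be absolutely continuous. As $u$ is continuous, the singular part in these examples is a Cantor part.

## 6. FIELDS OF BOUNDED DEFORMATION

In this section $A=E$. The strain has the special feature that layers associated to $\xi\otimes\xi$ can be tilted in any direction at a quadratic cost. This lets us avoid curves as well as hypersurfaces.

**Proposition 6.1.** *For every unit vector $\xi$, the matrix $e=\xi\otimes\xi$ is $1$-flexible.*

**Proof.** Fix $0<\eta<1$. Let $c_1=1/(16n(n+1))$ and choose $\Lambda$ with $\exp(-c_1\Lambda)<\eta$. Let $J$ be a large integer and $\beta=\Lambda/J\le1$.

Take an orthonormal basis $\tau_2,\dots,\tau_n$ of $\xi^\perp$, put $\tau_1=0$, and let

$$\nu_i=\xi+\beta\tau_i,\qquad a_i=\xi-\beta\tau_i\qquad(1\le i\le n).$$

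Then

$$a_i\odot\nu_i=e-\beta^2\,\tau_i\otimes\tau_i, \tag{6.1}$$

and

$$\max_i|\nu_i\cdot z|\ge\frac{\beta|z|}{2n}\qquad(z\in\mathbb R^n). \tag{6.2}$$

To see (6.2), note that $|\xi\cdot z|$ is at most the maximum on the left, and $\beta|\tau_i\cdot z|$ is at most twice that maximum.

On $Q_0$ define

$$\rho=\prod_{j=1}^J\prod_{i=1}^n\chi(\mu_{j,i}\,\nu_i\cdot x).$$

We choose successively $\ell_1,\mu_{1,1},\dots,\mu_{1,n},\ell_2,\dots$, where the $\ell_j\le1$ are decreasing powers of $2$, so that for all $i$

$$\frac1{\mu_{j,i}}\le\frac{\beta\ell_j}{8n},\qquad 2(n+1)\,\mu_{j,i}\,\ell_{j+1}\le\frac18. \tag{6.3}$$

By (2.1), if each frequency is large enough, all partial products have integral at most $2$. If $\rho'$ is the product of the factors preceding a given one, then (2.2) and (6.1) give, for a large frequency,

$$\big[\rho'\,(\chi(\mu_{j,i}\nu_i\cdot x)-1)\,e\big]\le\beta^2+3\beta^2\int\rho'\le7\beta^2 .$$

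Therefore $[(\rho-1)e]\le7nJ\beta^2=7n\Lambda\beta$, which is less than $\eta$ for large $J$.

Let $y(t)$ be a $1$-graph, parametrized by its base, so that

$$|t-t'|\le|y(t)-y(t')|\le(n+1)|t-t'| .$$

Let $Z=\{t\in[0,1):\rho(y(t))>0\}$. Let $Z_j$ be the union of the dyadic intervals of length $\ell_j$ that meet $Z$, and let $Z_{J+1}=Z$. The functions $f_i=\nu_i\cdot y$ are $2(n+1)$-Lipschitz. By (6.3), $\operatorname{dist}(\mu_{j,i}f_i,\mathbb Z)\le1/4$ on $Z_{j+1}$ for every $i$.

Given a dyadic interval of length $\ell_j$, (6.2) provides an index $i$ for which the values of $f_i$ at the endpoints differ by at least $\beta\ell_j/(2n)$. By Lemma 2.2 and (6.3), a part of the interval of measure at least $c_1\beta\ell_j$ lies outside $Z_{j+1}$. Hence $|Z|\le(1-c_1\beta)^J<\eta$, and (4.1) holds with $d=1$. □

The matrices $\xi\otimes\xi$ span the space of symmetric matrices. We can therefore apply Theorem 4.2 to its own error terms and remove the absolutely continuous part altogether.

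**Theorem 6.2.** *Let $n\ge2$, $u_0\in C_c^\infty(\operatorname{int}Q_0;\mathbb R^n)$ and $\varepsilon>0$, and let $\omega$ be as in Theorem 5.3. There is a field $u\in BD$, supported in $\overline{Q_0}$ and Hölder continuous of every exponent less than $1$, such that $\|u-u_0\|_\infty\le\varepsilon$,*

$$|Eu|(B(x,r))\le Cr^n\omega(r)\qquad(x\in\mathbb R^n,\ 0<r\le1),$$

*and the whole measure $Eu$ is carried by a $\sigma$-compact purely $1$-unrectifiable set.*

**Proof.** Fix a basis of the symmetric matrices whose elements have the form $\xi\otimes\xi$. Put $G_0=Eu_0\in Y$.

Given $G_l\in Y$, choose a step function $G'$ with $\|G_l-G'\|_*\le\frac14\|G_l\|_*$. Expand $G'$ in the basis and split each coefficient into its positive and negative parts. Apply Proposition 6.1 and Theorem 4.2 to each part, and add the resulting fields with the appropriate signs. We obtain a continuous field $w_l$, supported in $\overline{Q_0}$, such that

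$$Ew_l=\Sigma_l-G'+R,\qquad\|w_l\|_\infty\le2^{-l-1}\varepsilon .$$

Here $\Sigma_l$ is supported on a compact purely $1$-unrectifiable set, $R\in Y$, and

$$\|\Sigma_l\|_*\le C\|G_l\|_*,\qquad\|R\|_*\le\tfrac14\|G_l\|_* .$$

Put $G_{l+1}=G_l-G'+R$. Then $G_{l+1}\in Y$, $\|G_{l+1}\|_*\le\frac12\|G_l\|_*$, and

$$E(u_0+w_0+\dots+w_l)=\Sigma_0+\dots+\Sigma_l+G_{l+1}.$$

The series $u=u_0+\sum w_l$ converges uniformly, and $Eu=\sum\Sigma_l$ with $\|Eu\|_*\le C\|Eu_0\|_*$. The remaining assertions follow from (3.1) and Proposition 3.2. □

If $\|u_0\|_\infty>\varepsilon$, then $u\ne0$, and so $Eu\ne0$. We close with some consequences. Let $\mathcal K$ be the set of $v\in BD$ supported in $\overline{Q_0}$ with $|Ev|(\mathbb R^n)\le1$.

**Corollary 6.3.** *Let $u\neq0$ be a field given by Theorem 6.2.*

a) *The measures $|Eu|$ and $|Dv|$ are mutually singular for every $v\in BV_{\rm loc}$.*

b) *There is no representation $Eu=\int Eu_t\,d\pi(t)$ with $\int|Eu_t|(\mathbb R^n)\,d\pi(t)<\infty$ in which the fields $u_t\in BD$ have no Cantor part.*

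c) *There is a Lipschitz function on $\mathbb R^n$ that, at $|Eu|$-almost every point, has no directional derivative in any non-zero direction.*

d) *The convex set $\mathcal K$ has extreme points whose strain is non-zero and is carried by a purely $1$-unrectifiable set.*

**Proof.** Let $S$ be the set that carries $Eu$. It is purely $(n-1)$-unrectifiable and Lebesgue null.

Part a) follows from (1.1). For b), the absolutely continuous part and the jump part of each $Eu_t$ vanish on $S$, so the representation would give $Eu=0$.

For c), the decomposability bundle of a measure carried by a purely $1$-unrectifiable set is $\{0\}$. By [AM, Theorem 1.1], there is a Lipschitz function that, at almost every point, has no derivative in any direction outside this bundle.

For d), normalize $|Eu|(\mathbb R^n)=1$. The set $\mathcal K$ is convex and compact in $L^1$. By Choquet's theorem, $u$ is the barycenter of a probability measure $\pi$ carried by the extreme points of $\mathcal K$. Then $|Eu|\le\int|Ev|\,d\pi(v)$ as measures, and

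$$1=|Eu|(S)\le\int|Ev|(S)\,d\pi(v)\le1 .$$

Hence $|Ev|(S)=|Ev|(\mathbb R^n)=1$ for $\pi$-almost every $v$. □

## REFERENCES

[AM] G. Alberti and A. Marchese, *On the differentiability of Lipschitz functions with respect to measures in the Euclidean space*, Geom. Funct. Anal. 26 (2016), 1–66.

[ACD] L. Ambrosio, A. Coscia and G. Dal Maso, *Fine properties of functions with bounded deformation*, Arch. Rational Mech. Anal. 139 (1997), 201–238.

[Ar] A. Arroyo-Rabasa, *Complex-ellipticity, dimensional estimates and plane wave rigidity in $BV^{\mathbb A}$*, arXiv:2606.12061.

[ADHR] A. Arroyo-Rabasa, G. De Philippis, J. Hirsch and F. Rindler, *Dimensional estimates and rectifiability for measures satisfying linear PDE constraints*, Geom. Funct. Anal. 29 (2019), 639–658.

[AS] A. Arroyo-Rabasa and A. Skorobogatova, *A look into some of the fine properties of functions with bounded $\mathcal A$-variation*, arXiv:1911.08474.

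[CFM] S. Conti, D. Faraco and F. Maggi, *A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions*, Arch. Ration. Mech. Anal. 175 (2005), 287–300.

[CFI] S. Conti, M. Focardi and F. Iurlano, *Which special functions of bounded deformation have bounded variation?*, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 33–50.

[DR1] G. De Philippis and F. Rindler, *On the structure of $\mathcal A$-free measures and applications*, Ann. of Math. (2) 184 (2016), 1017–1039.

[DR2] G. De Philippis and F. Rindler, *Fine properties of functions of bounded deformation – an approach via linear PDEs*, Math. Eng. 2 (2020), 386–422.

[FR] W. H. Fleming and R. Rishel, *An integral formula for total gradient variation*, Arch. Math. 11 (1960), 218–222.

[GG] J. García-Cuerva and A. E. Gatto, *Boundedness properties of fractional integral operators associated to non-doubling measures*, Studia Math. 162 (2004), 245–261.

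[KK] B. Kirchheim and J. Kristensen, *On rank one convex functions that are homogeneous of degree one*, Arch. Ration. Mech. Anal. 221 (2016), 527–558.

[Ko] R. V. Kohn, *New estimates for deformations in terms of their strains*, Ph.D. thesis, Princeton University, 1979.

[O] D. Ornstein, *A non-inequality for differential operators in the $L_1$ norm*, Arch. Rational Mech. Anal. 11 (1962), 40–49.

[Sc] A. Schioppa, *Unrectifiable normal currents in Euclidean spaces*, arXiv:1608.01635.

[Z] M. Zworski, *Decomposition of normal currents*, Proc. Amer. Math. Soc. 102 (1988), 831–839.
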